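\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\maxcut}{\textsc{MaxCut}\xspace}
\newcommand{\vertexsample}{\textsc{vertex sample}\xspace}
\newcommand{\edgesample}{\textsc{edge sample}\xspace}
\newcommand{\npara}[1]{\vspace{0.05in}\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Nearly Tight Bounds for Sublinear MAXCUT\\ and Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study core-sets and streaming algorithms that estimate the value of MAXCUT and of max-agreement correlation clustering within a factor $1\pm\eps$, on graphs with $n$ vertices and average degree $\Delta$. Bhaskara, Daruki and Venkatasubramanian gave core-sets and a two-pass algorithm using $\widetilde O(n/\Delta)\cdot\mathrm{poly}(1/\eps)$ space.

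We show that for $\Delta\ge\eps^{-2}$ the one-pass space complexity of both problems is $\widetilde\Theta(n/(\eps^4\Delta))$. The lower bound is unconditional and holds once $\eps$ is below an inverse polylogarithm. In particular, randomized algorithms need $\widetilde\Omega(n/\eps^2)$ bits to estimate the MAXCUT value of a general graph, where the previous bound was $\Omega(n)$. We also show that for $\Delta\le n/\ln^2n$, sampling $O(n/(\eps^2\Delta))$ vertices gives a MAXCUT core-set with probability $1-n^{-2}$. This size was known only with constant success probability. Correlation clustering needs just a factor $O(\log(2/\eps))$ more.
\end{abstract}

\section{Introduction}

A large graph can often be replaced by a small summary from which the optimum of a problem can be estimated. For \maxcut, the size of the summary depends on the density. Dense graphs are summarized by a constant number of random vertices~\cite{GGR}. On graphs of constant average degree, a one-pass algorithm needs $\Omega(n)$ bits to beat the trivial factor of two~\cite{KK}.

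Bhaskara, Daruki and Venkatasubramanian~\cite{BDV} treated all the densities in between. Their main theorem says that a degree-biased sample of $O(n\log n/(\eps^4\Delta))$ vertices preserves the \maxcut value with probability $1-n^{-2}$. For correlation clustering their bound is $O(n\log n/(\eps^8\Delta))$. They derived two-pass streaming algorithms, and argued from the exponential time hypothesis that the factor $n/\Delta$ is needed. Very recently, Bei and Wu~\cite{BW} and Bender and Krauthgamer~\cite{BK} showed that $O(n/(\eps^2\Delta))$ uniformly sampled vertices suffice for \maxcut, with constant probability.

Two questions remain. First, can one have the smaller sample and the high success probability together, for both problems? Second, how much \emph{space} is really needed? To store the sampled graph accurately one keeps about $\eps^{-2}$ edges per sampled vertex, which brings the total back to $n/(\eps^4\Delta)$. A streaming algorithm, however, may compute any function of the edges, and it only has to report a single number. We answer the first question positively, and show that this freedom saves at most logarithmic factors.

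\subsection{Our Results}

Our first result strengthens the core-set theorem of~\cite{BDV}. If $\Delta\le n/\ln^2n$, then $O(n/(\eps^2\Delta))$ vertices suffice for \maxcut and $O(n\log(2/\eps)/(\eps^2\Delta))$ suffice for correlation clustering, with probability $1-n^{-2}$. We bound the bias of the sample with the methods of~\cite{BW,BK}. What we add is the tail bound and the application to signed instances with any number of clusters. A version for uniform sampling gives, by standard tools, a one-pass algorithm for dynamic streams that uses $\widetilde O(n/(\eps^4\Delta))$ bits.

Our second result, and the main technical contribution, is a matching lower bound of $\widetilde\Omega(n/(\eps^4\Delta))$ bits. It holds for all randomized one-pass algorithms, on insertion-only streams of simple unweighted graphs. At the two ends of the density range it gives $\widetilde\Omega(n/\eps^2)$ for general graphs and $\widetilde\Omega(\eps^{-4})$ for dense graphs. To our knowledge both special cases are new. We have not optimized the logarithms, and we prove no lower bound for two or more passes. Section~\ref{sec:overview} has the precise statements.

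\subsection{Related Work}

\npara{Dense graphs.}
For additive error $\eps n^2$, the number of sampled vertices was brought down to $O(\eps^{-4})$ in~\cite{AFKK,RV,MS}, and to the optimal $O(\eps^{-2})$ in~\cite{BW,BK}. Bender and Krauthgamer also obtain $O(\eps^{-2}\log k)$ for Max-$k$-Cut. The non-adaptive query complexity is $\Theta(\eps^{-4})$~\cite{BW,He}. These query lower bounds do not apply to streaming algorithms, which see every edge.

\npara{Polynomial density.}
Before~\cite{BDV}, subsampling theorems were known for nearly regular graphs~\cite{FS,BHHS}. The results of~\cite{BW,BK} need no regularity. As noted in~\cite{BK}, a uniform sample can be drawn before the stream starts.

\npara{Streaming algorithms and lower bounds.}
For the \maxcut value, the best randomized lower bound that we know of in our range of $\eps$ is $\Omega(n)$~\cite{KKSV,KK}. A sketch of \emph{all} cuts needs $\Omega(n/\eps^2)$ bits~\cite{AKW}. Closest to our work, Liu, Nguyen, Singer and Woodruff~\cite{LNSW} prove a bound of $\Omega(n\log(\eps^2n)/\eps^2)$ for algorithms that \emph{output a cut}, and of $\Omega(n\log n/\eps^2)$ for \emph{deterministic} algorithms that output the value. Their proofs recover the input from many answers of the algorithm. Ours shows that two input distributions are indistinguishable.

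\npara{Correlation clustering.}
The problem is due to Bansal, Blum and Chawla~\cite{BBC}. For the max-agreement objective with bounded weights, Ahn et al.~\cite{ACGMW} gave a one-pass algorithm with space $\widetilde O(n/\eps^2)$. Our lower bound shows that this is nearly optimal in general, even for estimating the value.

\section{Definitions}\label{sec:defs}

An \emph{instance} $G$ on $n\ge2$ vertices is a symmetric matrix $(\eta_{ij})$ with zero diagonal. Input instances have $w_{ij}:=|\eta_{ij}|\le1$, while reweighted samples may have larger entries. The degrees are $d_i=\sum_jw_{ij}$ and the average degree is $\Delta=\frac1n\sum_id_i>0$, so the total weight is $n\Delta/2$.

\begin{definition}
A labeling $x$ of the vertices satisfies a positive edge $ij$ if $x_i=x_j$, and a negative edge if $x_i\ne x_j$. Its value is the satisfied weight
\[
C^-+\sum_{i<j}\eta_{ij}\mathbf 1[x_i=x_j],
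\]
where $C^-$ is the total weight of the negative edges. We write $\OPT_k(G)$ for the best value with $k$ labels, and $CC(G)$ for the best value with any number of labels. The \maxcut of a graph is $\OPT_2$ of the instance in which all its edges are negative.
\end{definition}

An instance $H$ is an \emph{$\eps$-core-set} for $G$ if its optimum is within a factor $1\pm\eps$ of that of $G$, where $0<\eps<1$. To treat the two problems together, put
\[
k=2\ \text{ for \maxcut},\qquad k=\lceil10/\eps\rceil\ \text{ for correlation clustering},\qquad\kappa=\ln(k+1).
\]
A random labeling with two labels shows that $\OPT_k(G)\ge n\Delta/4$. Giving each cluster a random label in $[k]$ shows that $(1-1/k)CC\le\OPT_k\le CC$ on every instance. Hence, for either problem, $H$ is an $\eps$-core-set whenever
\begin{equation}\label{eq:goal}
|\OPT_k(H)-\OPT_k(G)|\le\eps n\Delta/8.
\end{equation}

In a \emph{dynamic stream}, each update inserts an absent edge or deletes a present one, and states its signed weight. Weights in streams are multiples of a known unit $n^{-O(1)}$. Running time is not restricted.

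\section{Preliminaries}\label{sec:prelim}

We write $\|X\|_r=(\E|X|^r)^{1/r}$, and $|z|$ for Euclidean length. If $X$ is a sum of independent variables in $[0,b]$, then $\E e^{X/b}\le e^{2\E X/b}$, and so
\begin{equation}\label{eq:sum}
\|X\|_r=O(\E X+rb)\qquad(r\ge1).
\end{equation}

\begin{theorem}[\cite{BBLM}]\label{thm:bblm}
Let $F$ be a function of independent variables $\xi_1,\dots,\xi_n$, and let $F^{(i)}$ be its value after $\xi_i$ is resampled. Put $V_F=\sum_i\E[(F-F^{(i)})^2\mid\xi]$. Then $\|F-\E F\|_r=O(\sqrt r\,\|V_F^{1/2}\|_r)$ for all $r\ge2$.
\end{theorem}

\begin{theorem}[\cite{BR}]\label{thm:br}
Let $t\ge4$ be even, and let $X$ be a sum of $t$-wise independent variables in $[0,1]$. Then $\Pr[|X-\E X|\ge A]\le8\big((t\,\E X+t^2)/A^2\big)^{t/2}$ for all $A>0$.
\end{theorem}

\npara{Gaussian comparison} (see~\cite{LT,Ver}).
Replacing independent uniform signs $\sigma_i$ by standard Gaussians in $\E\sup_{z\in T}\sum_i\sigma_iz_i$ decreases it by at most a factor $\sqrt{\pi/2}$. The Sudakov--Fernique inequality says that if two centered Gaussian processes satisfy $\E(X_u-X_v)^2\le\E(Y_u-Y_v)^2$ for all $u,v$, then $\E\sup X_u\le\E\sup Y_u$. The expected maximum of $m$ centered Gaussians of variance at most $1$ is at most $\sqrt{2\ln m}$.

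\npara{Spheres and rotations} (see~\cite{Mec,AH}).
Let $d\ge3$. The sphere $S^{d-1}$ and the group $SO(d)$ carry their uniform (Haar) probability measures. Densities and divergences $\KL(\cdot)$ are taken relative to these. On either space, with the Euclidean or the Frobenius distance, a $1$-Lipschitz function is more than $t$ from its mean with probability at most $2e^{-\Omega(dt^2)}$. A coordinate of a uniform point of $S^{d-1}$ exceeds $t$ in absolute value with probability at most $2e^{-dt^2/2}$.

The space $L^2(S^{d-1})$ is the orthogonal sum of the spaces $\mathcal H_m$ of spherical harmonics of degree $m\ge0$. Here $\mathcal H_0$ consists of the constants, and $N_m:=\dim\mathcal H_m\le d^m$. Each $\mathcal H_m$ is invariant and irreducible under the operators $(U_Af)(v)=f(A^{-1}v)$, $A\in SO(d)$. Every orthonormal basis $(Y_\alpha)$ of $\mathcal H_m$ satisfies
\begin{equation}\label{eq:addition}
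\sum_\alpha Y_\alpha(u)Y_\alpha(v)=N_mP_m(\ip uv),\qquad
P_m(t)=\E\big(t+\mathrm i\,\zeta\sqrt{1-t^2}\big)^m,
\end{equation}
where $\zeta$ is a coordinate of a uniform point of $S^{d-2}$. In particular $|P_m|\le1$ on $[-1,1]$. Splitting according to whether $|\zeta|\le1/2$ gives
\begin{equation}\label{eq:legendre}
|P_m(t)|\le2^{-m/2}+2e^{-(d-1)/8}\qquad\text{for }|t|\le1/2.
\end{equation}

\section{Technical overview}\label{sec:overview}

We use the two sampling procedures of~\cite{BDV}, with different parameters and scaling.

\npara{Procedure \vertexsample.}
Keep each vertex $i$ independently with probability $p_i$. Let $H$ be the induced instance, with entries $\eta_{ij}/(p_ip_j)$.

\begin{theorem}[Core-set]\label{thm:core}
There is an absolute constant $C$ such that the following hold for both problems.
\begin{itemize}
\item[(a)] Let $0<\beta\le1/3$ and $p_i=\min\big\{1,\frac{C(\kappa+\ln(1/\beta))}{\eps^2\Delta}\big\}$. Then $H$ is an $\eps$-core-set with probability at least $1-\beta$. The same is true for any larger $p_i$.
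\item[(b)] Let $\Delta\le n/\ln^2n$ and $p_i=\min\big\{1,\frac{C\kappa\max\{d_i,\Delta\}}{\eps^2\Delta^2}\big\}$. Then with probability at least $1-n^{-2}$, $H$ is an $\eps$-core-set with $O(\kappa n/(\eps^2\Delta))$ vertices.
\end{itemize}
\end{theorem}

The bias towards high degrees in (b) is necessary. In a complete bipartite graph with a side of size $\Theta(\Delta)$, uniform sampling at rate $p\le1/2$ misses that side with probability $e^{-O(p\Delta)}$.

\npara{Procedure \edgesample.}
Given $H$ and an integer bound $s\ge2$ on its number of vertices, put $t=2\lceil\kappa s\rceil$ and $\theta=\eps^2n\Delta/(4000t)$. Keep each edge $e$, of weight $w_e$ in $H$, with a probability $q_e$ that is between one and four times $\min\{1,w_e/\theta\}$. The choices need only be $t$-wise independent. Divide the weight of each kept edge by $q_e$, and call the result $H'$.

\begin{theorem}[Sparse core-set]\label{thm:sparse}
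In the setting of Theorem~\ref{thm:core}(b), take $s=\lceil4C\kappa n/(\eps^2\Delta)\rceil$. With probability at least $1-n^{-2}$, $H'$ is an $\eps$-core-set with $O(\kappa^2n/(\eps^4\Delta))$ edges.
\end{theorem}

\begin{theorem}[Streaming algorithm]\label{thm:stream}
Given $n$, $\eps$ and a lower bound $\Delta$ on the final average degree, one pass over a dynamic stream and $O(\kappa^2n\log n/(\eps^4\Delta))$ bits suffice to estimate either optimum within a factor $1\pm\eps$, with probability at least $0.9$.
\end{theorem}

\begin{theorem}[Streaming lower bound]\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $\eps^{-2}\le\Delta\le n/10$ with $n\Delta/2$ an integer. Put $N=n/(\eps^2\Delta)$, and suppose $\eps\le c/\ln^4N$. Consider a one-pass insertion-only algorithm that, on every simple unweighted graph with $n$ vertices and average degree exactly $\Delta$, estimates \maxcut within a factor $1\pm\eps$ with probability at least $2/3$. Then its space in bits is
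\[
\Omega\Big(\frac{n}{\eps^4\Delta\log^{14}N}\Big).
\]
The same holds for correlation clustering with entries in $\{0,\pm1\}$.
\end{theorem}

Taking $\Delta\approx\eps^{-2}$ gives $\Omega(n/(\eps^2\log^{14}n))$ for $5/\sqrt n\le\eps\le c/\ln^4n$. Taking $\Delta\approx n/10$ gives $\Omega(\eps^{-4}/\log^{14}(1/\eps))$ for all sufficiently small $\eps\ge5/\sqrt n$.

For \maxcut, the range $c/\ln^4N<\eps\le1/4$ is already covered, up to logarithms, by the sparse instances of~\cite{KK}. Replacing each vertex by $t$ non-adjacent twins multiplies $n$ and $\Delta$ by $t$ and the optimum by $t^2$, which turns their bound into $\Omega(n/\Delta)$.

\subsection{Proof of the lower bound (Theorem~\ref{thm:lower}): an outline}

Think of $d\approx\eps^{-2}$ and $B\approx n/\Delta$. We want to force an algorithm to remember about $B$ matrices of size $d\times d$.

\npara{Chasing a vector.}
A vector is passed through logarithmically many random rotations. Every second rotation appears early in the stream, and the others appear at the end. The task is to compare the result with a given target. Since the algorithm does not know where an early rotation will be applied, it must remember the whole matrix. If it keeps only $o(d^2)$ bits, every non-constant spherical harmonic of the distribution of the vector shrinks at that step. The endpoint then looks uniform. With $B$ vectors moving along hidden routes, the cost becomes $\Omega(Bd^2)$.

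Long compositions are used to destroy partial information in~\cite{VY,AN}, and our problem resembles the interleaved group products of~\cite{GV}. Spherical harmonics were used for communication lower bounds in~\cite{KR}. Space bounds of $\Omega(d^2)$ for other problems in real linear algebra appear in~\cite{DKS}.

\npara{From rotations to cuts.}
The chase can be expressed as maximizing a sum of terms $\ip{z'}{Qz}$ over unit balls. A ball in $\R^d$ is close to a linear image of a cube of slightly larger dimension~\cite{FLM}, so we may use Boolean variables instead. The resulting coefficients have no large outliers, and can be rounded to random signs. The optimum is then about $1/\sqrt d$ times the number of terms, so an estimate with accuracy $\eps\approx1/\sqrt d$ solves the chase.

\section{Random induced instances}\label{sec:sample}

Let $\xi_i=1/p_i$ if vertex $i$ is kept, and $\xi_i=0$ otherwise. Up to isolated vertices, $H$ is the instance $(\xi_i\xi_j\eta_{ij})$. We bound first the mean of $Z=\OPT_k(H)$ and then its fluctuations.

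\subsection{The bias}

The next proof combines the comparison step of~\cite{BW} with the enlarged domain used for symmetrization in~\cite{BK}. We give it in full, because we need signed weights, unequal probabilities and the dependence on $k$ at the same time.

\begin{lemma}\label{lem:bias}
If $p_i\ge p$ for all $i$, then $0\le\E Z-\OPT_k(G)\le4n\sqrt{\kappa\Delta/p}$.
\end{lemma}

\begin{proof}
The value of a fixed labeling is preserved in expectation, which gives the first inequality. The term $C^-$ is also preserved in expectation, so we may ignore it.

For $u=(u_1,\dots,u_n)$ with $u_i\in\R^k$, let $Q(u)=\frac12\sum_{i,j}\eta_{ij}\ip{u_i}{u_j}$. This is affine in each $u_i$, with gradient $\rho_i(u)=\sum_j\eta_{ij}u_j$. Hence its maximum over tuples of probability vectors is attained at a labeling. Write $\phi_i(u)=\max_l\rho_{il}(u)$.

Take an optimal labeling of $H$, and let $x_i$ be $\xi_i$ times the basis vector of the label of $i$. Let $y$ maximize $Q(x+y)$ over tuples of probability vectors, and put $u=x+y$. Optimality of $y_i$ gives $\ip{y_i}{\rho_i(u)}=\phi_i(u)$. Also $\ip{x_i}{\rho_i(u)}\le\xi_i\phi_i(u)$. Therefore
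\[
Q(x)-Q(y)=\frac12\sum_i\ip{x_i-y_i}{\rho_i(u)}\le\frac12\sum_i(\xi_i-1)\phi_i(u).
\]

Let $\xi'$ be an independent copy of $\xi$. Put $a_i=\xi_i-\xi_i'$ and $b_j=1+\xi_j+\xi_j'$, and let $\mathcal U$ be the set of nonnegative tuples with $\sum_lu_{jl}\le b_j$ for all $j$. Our tuple $u$ depends only on $\xi$ and lies in $\mathcal U$. Since $\E\xi_i'=1$,
\[
\E Z-\OPT_k(G)\le\frac12\,\E\sup_{u\in\mathcal U}\sum_ia_i\phi_i(u).
\]
Exchanging $\xi_i$ and $\xi_i'$ negates $a_i$ and leaves $\mathcal U$ unchanged. We may therefore insert independent random signs in the sum, and then replace them by Gaussians at a cost of $\sqrt{\pi/2}$.

We have $|\phi_i(u)-\phi_i(u')|\le|\rho_i(u)-\rho_i(u')|$. So, for fixed $\xi,\xi'$, Sudakov--Fernique bounds the expected Gaussian supremum by
\[
\E_g\sup_{u\in\mathcal U}\sum_{i,l}g_{il}a_i\rho_{il}(u)
=\sum_jb_j\,\E_g\max_l\Big(\sum_ig_{il}a_i\eta_{ij}\Big)_+
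\le\sqrt{2\kappa}\sum_jb_j\Big(\sum_ia_i^2\eta_{ij}^2\Big)^{1/2},
\]
where the $g_{il}$ are independent standard Gaussians. As $\eta_{jj}=0$, the factor $b_j$ is independent of the square root next to it. Moreover $\E b_j=3$, $\E a_i^2\le2/p$ and $\sum_i\eta_{ij}^2\le d_j$. The bias is thus at most
\[
\tfrac12\sqrt{\pi/2}\cdot\sqrt{2\kappa}\cdot3\sum_j\sqrt{2d_j/p}\le4n\sqrt{\kappa\Delta/p}.\qedhere
\]
\end{proof}

\subsection{Concentration}

Put $X_i=\sum_jw_{ij}(1+\xi_j)$ and $M=\max\{X_i/p_i:p_i<1\}$, with $M=0$ if all $p_i=1$.

\begin{lemma}\label{lem:conc}
If $r\ge2$ and $r\|M\|_r\le n\Delta$, then $\|Z-\E Z\|_r=O\big(\sqrt{r\|M\|_r\,n\Delta}\big)$.
\end{lemma}

\begin{proof}
Let $T=\sum_i(1+\xi_i)X_i$, so that $\E T=4n\Delta$. Given $\xi$, resampling $\xi_i$ changes it with probability at most $p_i(1+\xi_i)$, and never changes it if $p_i=1$. A change moves $Z$ by at most $X_i/p_i$ and moves $T$ by $2X_i/p_i$. Hence both $V_Z$ and $V_T$ are at most
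\[
4\sum_{i:\,p_i<1}(1+\xi_i)X_i^2/p_i\le4MT.
\]
By Theorem~\ref{thm:bblm} and Cauchy--Schwarz, both $\|Z-\E Z\|_r$ and $\|T-\E T\|_r$ are $O(\sqrt{r\|M\|_r\|T\|_r})$. The second bound gives $\|T\|_r\le4n\Delta+O(\sqrt{n\Delta\|T\|_r})$, so $\|T\|_r=O(n\Delta)$. Substitute this in the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $p=C(\kappa+\ln(1/\beta))/(\eps^2\Delta)$ in case (a), and $p=C\kappa/(\eps^2\Delta)$ in case (b). If $p\ge1$ then $H=G$, so assume $p<1$. Then all $p_i\ge p$, and the bias is $O(\eps n\Delta/\sqrt C)$ by Lemma~\ref{lem:bias}. We show that $r\|M\|_r=O(\eps^2n\Delta/C)$ for a suitable $r$.

In case (a), take $r=\max\{2,\ln(1/\beta)\}$, so that $r/p\le\eps^2\Delta/C\le n$. Every $X_i$ is at most $n+\sum_j\xi_j$. Thus~\eqref{eq:sum} gives $\|M\|_r=O(n/p)$, as required.

In case (b), take $r=5\ln n$. If $p_i<1$ then $d_i/p_i\le\Delta/p$, so~\eqref{eq:sum} gives $\|X_i/p_i\|_r=O(\Delta/p+r/p^2)$. Taking the maximum over $i$ costs a factor $n^{1/r}=O(1)$. Since $1/p\le\eps^2\Delta/C$ and $r^2\Delta\le25n$,
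\[
r\|M\|_r=O(r^2\eps^2\Delta^2/C)=O(\eps^2n\Delta/C).
\]

By Markov's inequality, $|Z-\E Z|\le e\|Z-\E Z\|_r$ except with probability $e^{-r}$. For large $C$, Lemma~\ref{lem:conc} now gives
\begin{equation}\label{eq:half}
|\OPT_k(H)-\OPT_k(G)|\le\eps n\Delta/16,
\end{equation}
except with probability $\beta$ in case (a) and $n^{-5}$ in case (b). This implies~\eqref{eq:goal}.

Finally, in case (b) the number $s=\lceil4C\kappa n/(\eps^2\Delta)\rceil$ is at least $2\sum_ip_i$ and at least $C\ln^2n$. By a Chernoff bound, $H$ has more than $s$ vertices with probability at most $e^{-s/6}\le n^{-5}$.
\end{proof}

\section{Sparse core-set}

\begin{lemma}\label{lem:edge}
Suppose $H$ has at most $s$ vertices and total weight at most $n\Delta$. Except with probability $8e^{-s}$, the instance $H'$ has $O(\kappa s/\eps^2)$ edges and $|\OPT_k(H')-\OPT_k(H)|\le\eps n\Delta/16$.
\end{lemma}

\begin{proof}
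Fix a labeling. Edges with $q_e=1$ cause no error. The contribution of the others, divided by $\theta$, is a sum of $t$-wise independent variables in $[0,1]$ with mean at most $4000t/\eps^2$. Apply Theorem~\ref{thm:br} with $A=\eps n\Delta/(16\theta)=250t/\eps$. The error exceeds $\eps n\Delta/16$ with probability at most $8(4001/250^2)^{t/2}\le8e^{-t}$.

The number of kept edges has mean at most $16000t/\eps^2$. By the same theorem, it exceeds $20000t/\eps^2$ with probability at most $8e^{-t}$. The total failure probability is at most $8(k^s+1)e^{-t}\le8e^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The total weight of an instance equals $\OPT_k$ after all its edges are made positive. Applying~\eqref{eq:half} to that instance shows that $H$ has total weight at most $n\Delta$, except with probability $n^{-5}$. Together with the bound on the number of vertices, \eqref{eq:half} and Lemma~\ref{lem:edge} give~\eqref{eq:goal} and the edge count. The failure probability is at most $4n^{-5}\le n^{-2}$.
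\end{proof}

\section{A 1-pass streaming algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
We may assume $\kappa^2n/(\eps^4\Delta)\le n^2$, since otherwise we can store the graph. Suppose first that the true average degree lies in $[\Delta,2\Delta)$.

Before the stream, draw and store a vertex sample as in Theorem~\ref{thm:core}(a), with $\beta=0.01$. Let $s=\lceil2C(\kappa+\ln100)n/(\eps^2\Delta)\rceil$, and give up if the sample is larger than $s$. Also store a random polynomial of degree less than $t$ over a sufficiently large prime field $\mathbb F$ of size $n^{O(1)}$. Its values at the vertex pairs provide the $t$-wise independent choices for \edgesample. Using $\Delta$ in place of the true average degree increases each $q_e$ by a factor of at most two. So does rounding $q_e$ up to a multiple of $1/|\mathbb F|$. Both are allowed by the procedure.

Encode each possible pair (edge, signed weight) by a distinct nonzero $z\in\mathbb F$. Let $K=O(\kappa s/\eps^2)$ be the edge bound of Lemma~\ref{lem:edge}. During the stream, maintain the power sums $\sum z^j$ for $0\le j<2K$, over the present edges selected by both procedures. Any $2K$ columns of a Vandermonde matrix with $2K$ rows are independent. So if at most $K$ selected edges remain at the end, the sums determine them. Recover $H'$ and compute $\OPT_k(H')$ by exhaustive search.

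The space is $O(K\log n)$ bits. As in the proof of Theorem~\ref{thm:sparse}, $H'$ satisfies~\eqref{eq:goal} except with probability $0.02+e^{-s/6}+8e^{-s}<0.1$. The output is then within a factor $1\pm\eps$ of the optimum.

If $\Delta$ is only a lower bound, run the algorithm for all guesses $2^j\Delta\le n$, and use a counter for the total weight to select the right one. The space bounds form a geometric series.
\end{proof}

\section{Chasing a vector through rotations}\label{sec:chase}

We now turn to the lower bound. From here on $d$ is a dimension and $s$ is a number of bits. Fix positive integers $B,d,L$ and a unit vector $a\in\R^d$. Put
\[
\gamma=\frac1{8(2L+1)},\qquad\mathcal C=\{v\in S^{d-1}:|v-a|\le\sqrt\gamma\}.
\]
The sphere has a $\sqrt\gamma$-net of size at most $(3/\sqrt\gamma)^d$, so $\mathcal C$ has measure at least $(\sqrt\gamma/3)^d$.

\begin{definition}[Rotation chasing]
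For $t\in[L]$, $b\in[2B]$ and $j\in[B]$, draw the following uniformly and independently: rotations $A_{t,b},R_{t,j}\in SO(d)$, permutations $\pi_t$ of $[2B]$, vectors $v_j\in\mathcal C$, and a sign $\sigma$. Put
\[
u_j=A_{L,\pi_L(j)}R_{L,j}\cdots A_{1,\pi_1(j)}R_{1,j}\,v_j,\qquad y_j=\sigma u_j.
\]
Player $t$ holds $A_t=(A_{t,b})_b$. Players $1,\dots,L$, in this order, each write $s$ bits on a blackboard. A referee, who sees the blackboard and all the $\pi_t$, $R_{t,j}$ and $y_j$, must guess $\sigma$.
\end{definition}

\begin{theorem}\label{thm:chase}
There are absolute constants $c_0,C_1>0$ such that, if $d\ge3$, $C_1\ln(Bd)\le L\le d$ and $s\le c_0Bd^2$, then every randomized protocol succeeds with probability at most $0.52$.
\end{theorem}

We assume these bounds on $L$ for the rest of the section. Since $d\ge L\ge C_1$, we may treat $d$ and $L$ as large.

\subsection{A single chain}

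For a distribution $\nu$ on $SO(d)$, let $T_\nu=\E_{A\sim\nu}U_A$. If $v$ has density $f$ and $A\sim\nu$ is independent of it, then $Av$ has density $T_\nu f$. Define
\[
\lambda_m(\nu)=\E\,P_m(\ip{Av}{A'v}),
\]
where $A,A'\sim\nu$ and the uniform vector $v\in S^{d-1}$ are independent.

\begin{lemma}\label{lem:schur}
If $f\in\mathcal H_m$ and $R$ is a uniform rotation, then $\E_R\|T_\nu U_Rf\|_2^2=\lambda_m(\nu)\|f\|_2^2$. In particular $0\le\lambda_m(\nu)\le1$.
\end{lemma}

\begin{proof}
Restrict all operators to $\mathcal H_m$. The symmetric operator $\E_R(U_Rf)(U_Rf)^\top$ commutes with all rotations and has trace $\|f\|_2^2$. By irreducibility it is $\|f\|_2^2/N_m$ times the identity. The expectation in the lemma is therefore $\|f\|_2^2\operatorname{tr}(T_\nu^\top T_\nu)/N_m$. By~\eqref{eq:addition},
\[
\operatorname{tr}(T_\nu^\top T_\nu)=\E\operatorname{tr}U_{A^{-1}A'}=N_m\lambda_m(\nu).\qedhere
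\]
\end{proof}

Call $\nu$ \emph{smooth} if it has a density bounded by $e^{5\delta d^2}$. Here $\delta>0$ is a small absolute constant, fixed in the next proof.

\begin{lemma}\label{lem:contract}
There is an absolute constant $c_1>0$ such that $\lambda_m(\nu)\le e^{-c_1\min\{m,d\}}$ for all smooth $\nu$ and all $m\ge1$.
\end{lemma}

\begin{proof}
The matrix $W=A^{-1}A'$ also has density at most $e^{5\delta d^2}$. The trace is $\sqrt d$-Lipschitz, and has mean zero under the uniform measure. Hence, for small enough $\delta$,
\[
\Pr[|\operatorname{tr}W|>d/4]\le e^{5\delta d^2}\cdot2e^{-\Omega(d^2)}\le e^{-d}.
\]
For fixed $W$, the function $v\mapsto\ip v{Wv}=\ip{Av}{A'v}$ is $2$-Lipschitz with mean $\operatorname{tr}W/d$. So $|\ip{Av}{A'v}|\le1/2$ except with probability $e^{-\Omega(d)}$. Now~\eqref{eq:legendre} gives $\lambda_m(\nu)\le2^{-m/2}+e^{-\Omega(d)}$. For large $d$ this implies the claim.
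\end{proof}

Given $\nu_1,\dots,\nu_L$, draw $A^{(t)}\sim\nu_t$, uniform rotations $R_t$ and a uniform $v\in\mathcal C$, all independently. Consider the law of $A^{(L)}R_L\cdots A^{(1)}R_1v$ given $R_1,\dots,R_L$. Let $\tau(\nu_1,\dots,\nu_L)$ be its expected total variation distance from the uniform law. Note that $\tau$ is convex in each argument.

\begin{lemma}\label{lem:mix}
If at least $L/8$ of the $\nu_t$ are smooth, then $\tau(\nu_1,\dots,\nu_L)\le e^{-c_1L/32}$.
\end{lemma}

\begin{proof}
Let $f=\sum_mf_m$ be the density of $v$, with $f_m\in\mathcal H_m$. The bound on the measure of $\mathcal C$ gives $\|f\|_2^2\le(3/\sqrt\gamma)^d$. By~\eqref{eq:addition}, $\|f_m\|_2^2=N_m\E P_m(\ip v{v'})\le d^m$, where $v'$ is an independent copy of $v$.

The final density is $g=T_{\nu_L}U_{R_L}\cdots T_{\nu_1}U_{R_1}f$. Put $\rho=e^{-c_1L/8}$. Applying Lemma~\ref{lem:schur} once for each $t$, and then Lemma~\ref{lem:contract}, we get
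\[
\E\|g-1\|_2^2=\sum_{m\ge1}\|f_m\|_2^2\prod_t\lambda_m(\nu_t)
\le\sum_{m=1}^d(d\rho)^m+(3\rho/\sqrt\gamma)^d.
\]
For large $C_1$, both $d\rho$ and $3\rho/\sqrt\gamma$ are at most $\sqrt\rho\le1/2$. The right side is then at most $3\sqrt\rho$. Total variation distance is at most $\frac12\|g-1\|_2$, so $\tau\le\rho^{1/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chase}}

\npara{Conditioning on the blackboard.}
By averaging, we may assume that the protocol is deterministic. The inputs that produce a given blackboard then form a product set $\mathcal A_1\times\dots\times\mathcal A_L$. Given the earlier messages, player $t$ has at most $2^s$ possible messages. So the probability that $\mathcal A_t$ has measure below $2^{-s}/(100L)$ is at most $1/(100L)$.

Except with probability $0.01$ this happens for no $t$, and we condition on such a blackboard. The tuples $A_1,\dots,A_L$ remain independent of one another and of $(\pi,R,v,\sigma)$. With $c_0=\delta/2$, each has divergence at most
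\begin{equation}\label{eq:kl}
s\ln2+\ln(100L)\le\delta Bd^2.
\end{equation}
We will show that replacing $u_1,\dots,u_B$ by fresh uniform vectors changes the law of $(\pi,R,u)$ by at most $0.01$ in total variation. After that replacement the referee's view is independent of $\sigma$, so the theorem follows.

\npara{Revealing the earlier chains.}
For $j\in[2B]$, let
\[
E_{t,j}=(\pi_t,A_{t,\pi_t(1)},\dots,A_{t,\pi_t(j-1)}),
\]
and let $\nu_{t,j}$ be the law of $A_{t,\pi_t(j)}$ given $E_{t,j}$. By the chain rule and~\eqref{eq:kl}, $\sum_{j=1}^{2B}\E\,\KL(\nu_{t,j})\le\delta Bd^2$.

The terms of this sum are nondecreasing in $j$. Indeed, dropping $A_{t,\pi_t(1)}$ from the conditioning in term $j+1$ cannot increase it, by convexity. What remains equals term $j$, because $\pi_t$ is uniform. Consequently
\begin{equation}\label{eq:kl2}
\E\,\KL(\nu_{t,j})\le\delta d^2\qquad\text{for all }j\le B.
\end{equation}

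Fix $j\le B$ and write $\nu_t=\nu_{t,j}$. The random laws $\nu_1,\dots,\nu_L$ are independent of one another and of $R$. Reveal $E_{1,j},\dots,E_{L,j}$, all of $R$, and $v_1,\dots,v_{j-1}$. These data determine $(\pi,R,u_1,\dots,u_{j-1})$. Given them, the matrices $A_{t,\pi_t(j)}$ are independent with laws $\nu_t$, and $v_j$ is independent and uniform in $\mathcal C$.

Revealing more data can only increase the expected distance from uniform. Hence the law of $u_j$ given $(\pi,R,u_1,\dots,u_{j-1})$ has expected distance at most $\E\,\tau(\nu_1,\dots,\nu_L)$ from uniform.

\npara{Finding smooth layers.}
By~\eqref{eq:kl2}, with probability at least $1/2$ we have $\KL(\nu_t)\le2\delta d^2$. Suppose so, and let $\varphi$ be the density of $\nu_t$. Since $-x\ln x\le1$, we have $\E_{\nu_t}(\ln\varphi)_+\le2\delta d^2+1$. Thus the set $\{\ln\varphi\le4\delta d^2+2\}$ has $\nu_t$-measure at least $1/2$. Conditioning on this set gives a smooth law $\nu_t'$, and $\nu_t=\frac12\nu_t'+\frac12\nu_t''$ for some law $\nu_t''$.

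Replace each such $\nu_t$ by $\nu_t'$ or $\nu_t''$, according to an independent fair coin. By convexity this does not decrease $\E\tau$. The layers are now smooth independently, each with probability at least $1/4$. By a Chernoff bound, fewer than $L/8$ are smooth with probability at most $e^{-L/32}$. So Lemma~\ref{lem:mix} gives $\E\tau\le e^{-L/32}+e^{-c_1L/32}$.

Replacing $u_B,\dots,u_1$ one at a time therefore costs at most $B(e^{-L/32}+e^{-c_1L/32})$ in total. This is at most $0.01$ for large $C_1$.\qed

\section{A lower bound for Max-Cut}\label{sec:reduction}

We turn an input of rotation chasing into a graph in three steps.

\subsection{An optimization problem over balls}

We build a network of \emph{nodes} and \emph{links}. Each node $g$ carries a vector $z_g\in\R^d$. A link from $g$ to $h$ with matrix $Q$ has value $\ip{z_h}{Qz_g}$.
\begin{itemize}
\item For $t\in[L]$ and $b\in[2B]$, there is a link from a node $\mathrm{in}(t,b)$ to a node $\mathrm{out}(t,b)$, with matrix $A_{t,b}$.
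\item For $j\in[B]$, there is a node $\mathrm{start}(j)$. For each $t$, a link with matrix $R_{t,j}$ enters $\mathrm{in}(t,\pi_t(j))$. It comes from $\mathrm{start}(j)$ if $t=1$, and from $\mathrm{out}(t-1,\pi_{t-1}(j))$ otherwise.
\item For $j\in[B]$, a \emph{closing} link goes from $\mathrm{out}(L,\pi_L(j))$ to $\mathrm{start}(j)$, with matrix $ay_j^\top$.
\end{itemize}
The network consists of $B$ disjoint cycles of length $2L+1$ and $BL$ isolated links. It has $\Lambda=B(3L+1)$ links and $B(4L+1)\le2\Lambda$ nodes. For $\mathcal K\subset\R^d$, let $\Psi(\mathcal K)$ be the largest total value with all $z_g\in\mathcal K$. Let $\mathcal B$ be the unit ball.

\begin{lemma}\label{lem:balls}
If $\sigma=1$ then $\Psi(\mathcal B)\ge\Lambda-B\gamma/2$. If $\sigma=-1$ then $\Psi(\mathcal B)\le\Lambda-B\gamma$.
\end{lemma}

\begin{proof}
Every link has value at most $1$, and isolated links attain it. Consider cycle $j$. Denote its vectors by $z_0,\dots,z_{2L}$, beginning at $\mathrm{start}(j)$, and its rotations by $Q_1,\dots,Q_{2L}$. With $Q=Q_{2L}\cdots Q_1$ we have $y_j=\sigma Qv_j$. The closing link has value $\ip{z_0}a\ip{y_j}{z_{2L}}$.

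If $\sigma=1$, take $z_0=v_j$ and $z_i=Q_iz_{i-1}$. The closing link has value $\ip{v_j}a\ge1-\gamma/2$, and the others have value $1$.

If $\sigma=-1$, suppose that the cycle has value above $2L+1-\gamma$. Since $|z_i-Q_iz_{i-1}|^2\le2-2\ip{z_i}{Q_iz_{i-1}}$, these squared distances sum to at most $2\gamma$. Hence $|z_{2L}-Qz_0|\le\sqrt{4L\gamma}\le1/2$. Also $|v_j-a|\le1/4$, so $\ip{y_j}{z_{2L}}$ is within $3/4$ of $-\ip a{z_0}$. The closing link then has value at most $3/4<1-\gamma$, a contradiction.
\end{proof}

\subsection{From balls to cubes}

Let $\mu=\E|\ip ea|$ for a uniform unit vector $e$. The second and fourth moments of $\ip ea$ are $1/d$ and at most $3/d^2$, so H\"older's inequality gives $\mu\ge1/\sqrt{3d}$. Put $D_0=\lceil C_2dL^5\rceil$ for a large absolute constant $C_2$, and let $D$ be a positive multiple of $D_0$.

\begin{lemma}\label{lem:cube}
There are unit vectors $e_1,\dots,e_D$, at most $D_0$ of them distinct, such that for every input the set
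\[
\mathcal K=\Big\{\frac1{\mu D}\sum_ix_ie_i:x\in[-1,1]^D\Big\}
\]
satisfies $|\Psi(\mathcal K)-\Psi(\mathcal B)|\le B\gamma/16$.
\end{lemma}

\begin{proof}
Draw $D_0$ independent uniform unit vectors. The symmetrization and contraction inequalities~\cite{LT} each cost a factor of two, and give
\[
\E\sup_{|z|=1}\Big|\frac1{D_0}\sum_i|\ip{e_i}z|-\mu\Big|
\le\frac4{D_0}\,\E\Big|\sum_i\pm e_i\Big|\le\frac4{\sqrt{D_0}},
\]
with independent uniform signs. Let $\alpha=\gamma/(48(3L+1))$, which is $\Omega(L^{-2})$. For large $C_2$ the right side is at most $\alpha\mu$. Fix vectors for which the supremum is at most $\alpha\mu$, and repeat each $D/D_0$ times.

The support function of $\mathcal K$ is $z\mapsto\frac1{\mu D}\sum_i|\ip{e_i}z|$, so $(1-\alpha)\mathcal B\subseteq\mathcal K\subseteq(1+\alpha)\mathcal B$. The objective is homogeneous of degree two, and $0\le\Psi(\mathcal B)\le\Lambda$. The two optima therefore differ by at most $3\alpha\Lambda=B\gamma/16$.
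\end{proof}

\subsection{From cubes to an unweighted graph}

Put $\omega=2\sqrt{L/d}$ and $\Gamma=\mu^2D^2/\omega$, so that $\Gamma\ge D^2/(6\sqrt{dL})$. Define a graph $G_0$ as follows.
\begin{itemize}
\item Each node $g$ becomes a clique on the $2D$ vertices $(g,i,\pm)$, $i\in[D]$.
\item For each link from $g$ to $h$ with matrix $Q$, and all $i,i'\in[D]$, draw an independent sign $J^{gh}_{ii'}$. Its mean is $\ip{e_i}{Qe_{i'}}/\omega$, clipped to $[-1,1]$. If the sign is $+1$, add the two edges joining $(h,i,\pm)$ to $(g,i',\mp)$. Otherwise add the two edges joining $(h,i,\pm)$ to $(g,i',\pm)$.
\end{itemize}
The graph is simple, has $n_0=2DB(4L+1)$ vertices, and has maximum degree below $4D$. Its number of edges $m_0$ depends only on $B,L,D$. Define the multilinear form
\[
F(x)=\sum_{\text{links }gh}\ \sum_{i,i'}J^{gh}_{ii'}\,x_{h,i}\,x_{g,i'},
\]
and let $F^*$ be its maximum over vectors with entries $\pm1$.

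\begin{lemma}\label{lem:cut}
$\maxcut(G_0)=m_0/2+n_0/4+F^*$.
\end{lemma}

\begin{proof}
A cut given by signs $\chi$ has size $m_0/2-\frac12\sum_{uv\in E}\chi_u\chi_v$. Write $\chi_{(g,i,\pm)}=\bar x_{g,i}\pm x_{g,i}$ and $S_g=\sum_i\bar x_{g,i}$. The clique of $g$ contributes $2S_g^2-D$ to the sum over edges. The two edges of a sign $J^{gh}_{ii'}$ contribute $2\bar x_{h,i}\bar x_{g,i'}-2J^{gh}_{ii'}x_{h,i}x_{g,i'}$. So the cut has size
\[
\frac{m_0}2+\frac{n_0}4+F(x)-\Big(\sum_gS_g^2+\sum_{\text{links }gh}S_gS_h\Big).
\]
Each node lies on at most two links, so the bracket is at least $\frac12\sum_{gh}(S_g+S_h)^2\ge0$. Also $F(x)\le F^*$, because $F$ is multilinear and $x$ has entries in $[-1,1]$. Both bounds are attained by taking $\bar x=0$ and a maximizing sign vector $x$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $L\ge C_1\ln(Bd)$, with $C_1$ large in terms of $C_2$. With probability at least $0.98$,
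\[
F^*\ge\Gamma(\Lambda-\tfrac58B\gamma)\ \text{ if }\sigma=1,\qquad
F^*\le\Gamma(\Lambda-\tfrac78B\gamma)\ \text{ if }\sigma=-1.
\]
\end{lemma}

\begin{proof}
For a rotation link, $\ip{e_i}{Qe_{i'}}$ is distributed as a coordinate of a uniform unit vector. For a closing link its absolute value is at most $|\ip{y_j}{e_{i'}}|$, and $y_j$ is uniform. There are at most $\Lambda D_0^2$ distinct such quantities. So the probability that any mean is clipped is at most $2\Lambda D_0^2e^{-2L}\le0.01$.

Fix an input with no clipping. For a sign vector $x$, put $z_g=\frac1{\mu D}\sum_ix_{g,i}e_i$. Then $\E_JF(x)$ is $\Gamma$ times the total value of the links. By multilinearity, $\max_x\E_JF(x)=\Gamma\Psi(\mathcal K)$.

Each $F(x)$ is a sum of $\Lambda D^2$ independent signs. By Hoeffding's inequality it is within $4\Lambda D^{3/2}$ of its mean, except with probability $2e^{-8\Lambda D}$. There are at most $2^{2\Lambda D}$ vectors $x$, so this holds for all of them with probability at least $0.99$. Since $D\ge C_2dL^5$, we have $4\Lambda D^{3/2}\le\Gamma B\gamma/16$ for large $C_2$. With Lemma~\ref{lem:cube} we get $|F^*-\Gamma\Psi(\mathcal B)|\le\Gamma B\gamma/8$. Now apply Lemma~\ref{lem:balls}.
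\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower} for Max-Cut}\label{sec:params}

Fix $C_2$, then $C_1$, and then a small constant $c_2>0$. Set
\[
L=\lceil C_1\ln N\rceil,\qquad B=\lfloor n/\Delta\rfloor,\qquad d=\Big\lfloor\frac{c_2}{\eps^2L^7}\Big\rfloor.
\]
We have $Bd\le N$. If the constant $c$ of the theorem is small enough, then $\eps\le c/\ln^4N$ gives $d\ge L$. Thus Theorem~\ref{thm:chase} and Lemma~\ref{lem:gap} apply.

Since $\Delta\ge\eps^{-2}$ and $c_2$ is small, $D_0\le\Delta/(100L)$. Let $D$ be the largest multiple of $D_0$ that is at most $\Delta/(100L)$. Then
\begin{equation}\label{eq:sizes}
\frac\Delta{200L}\le D\le\frac\Delta{100L},\qquad n_0\le10BLD\le\frac n{10},\qquad m_0\le2Dn_0\le\frac{n\Delta}{500}.
\end{equation}

\npara{Padding.}
At least $n/2$ vertices are unused. They can carry a bipartite graph with any number of edges up to $\lfloor n^2/16\rfloor\ge n\Delta/2$. Add a fixed such graph that brings the total to exactly $n\Delta/2$ edges. This raises the optimum by a known amount.

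\npara{The protocol.}
Player $t$ feeds the algorithm the edges of the links $A_{t,b}$, and writes its memory state on the blackboard. The referee feeds it all the remaining edges. By Lemmas~\ref{lem:cut} and~\ref{lem:gap}, with probability at least $0.98$ the optimum lies above one known threshold if $\sigma=1$, and below another if $\sigma=-1$. The thresholds differ by
\[
\frac{\Gamma B\gamma}4=\Omega\Big(\frac{BD^2}{\sqrt d\,L^{3/2}}\Big)
=\Omega\Big(\frac{n\Delta}{\sqrt d\,L^{7/2}}\Big)
=\Omega\Big(\frac{\eps n\Delta}{\sqrt{c_2}}\Big),
\]
which exceeds $\eps n\Delta$ for small $c_2$. A correct estimate has error at most $\eps n\Delta/2$. So the referee finds $\sigma$ with probability at least $2/3-0.02>0.52$. By Theorem~\ref{thm:chase}, the algorithm uses more than $c_0Bd^2=\Omega(n/(\eps^4\Delta L^{14}))$ bits.\qed

\section{Correlation Clustering}

The upper bounds were proved for both problems at once. For the lower bound it is not enough to make the edges of $G_0$ negative, since singleton clusters would satisfy them all. We add a gadget that forces two clusters.

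Let $h=4D$. Take new vertex sets $T_1,T_2$ of size $h$ and $U$ of size $2n_0$. The instance $G_1$ has negative edges on $G_0$ and on all pairs between $U$ and $T_2$. It has positive edges on all pairs between $U$ and $T_1$, and on all pairs between $V(G_0)$ and $T_1\cup T_2$.

\begin{lemma}\label{lem:cc}
$CC(G_1)=5hn_0+\maxcut(G_0)$.
\end{lemma}

\begin{proof}
The vertices of $T_1$ are non-adjacent and have identical signed neighborhoods. So in an optimal labeling we may give them all the same label, and then do likewise for $T_2$.

If the two labels agree, each vertex of $U$ satisfies exactly $h$ edges. The value is then at most $2hn_0+2hn_0+m_0<5hn_0$.

If they differ, $U$ does best by joining $T_1$, which earns $4hn_0$. A vertex of $G_0$ with a third label can also join $T_1$: it gains $h$ and loses at most its degree in $G_0$, which is less than $h$. So we may assume that $G_0$ uses only these two labels. It then earns $hn_0$ plus the size of a cut, and every cut is attainable.
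\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for correlation clustering]
By~\eqref{eq:sizes}, $G_1$ has $3n_0+8D\le4n_0\le n/2$ vertices and $m_0+6hn_0\le26Dn_0\le n\Delta/2$ edges. The new edges do not depend on the input, so the referee can insert them. Pad with a bipartite graph of negative edges, all of which can be satisfied. By Lemma~\ref{lem:cc}, the optimum is $\maxcut(G_0)$ plus a known number. The protocol of Section~\ref{sec:params} now applies unchanged.
\end{proof}

\end{document}
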